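\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\def\BR{\mathbb R}
\def\cA{\mathcal A}
\def\cU{\mathcal U}
\def\rd{\mathrm d}
\def\e{\mathrm e}
\def\ri{\mathrm i}
\def\Om{\Omega}
\def\La{\Lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ve{\varepsilon}
\def\ze{\zeta}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\vp{\varphi}
\def\om{\omega}
\def\wh{\widehat}
\def\tri{\triangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bf Optimal Stability for the Temporal Component in the Source Term of a (Time-Fractional) Diffusion Equation}
\author{Claude}
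\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of $\rho(t)$ in $(\partial_t^\al-\tri)u=\rho(t)g(x)$, $0<\al\le1$, from $u(x_0,t)$, $0<t<T$, where $x_0$ may lie outside $\supp g$. Let $\rho$ be bounded in $C^1$ and let the data have size $\e^{-L}$. For every $g$ for which uniqueness holds, and with no condition on the signs of $\rho$ or $g$, we bound $\rho$ by $C(L^{-1}\log L)^{2/\al}$ on $[0,T-\de]$ and by $CL^{\al/2-1}$ on $[0,T]$. Both rates are best possible, even among smooth $g\ge0$. For $g\ge0$, the factor $\log L$ disappears under a sharp double exponential condition on the mass of $g$ nearest to $x_0$, and a slightly stronger condition yields the exact asymptotic constant. If $g\ge0$ and $\rho$ changes sign at most $N$ times, then the stability in $L^1(0,T-\de)$ is of H\"older type with the optimal exponent $2/(N+2)$. These results replace the $(N+1)$-fold logarithmic estimate of Liu and Zhang.

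\medskip
\noindent{\bf Keywords}\ \ Fractional diffusion equation, Inverse source problem, Optimal logarithmic stability, H\"older stability, Subharmonic functions
\end{abstract}

\section{Introduction}\label{sec-intro}

For $0<\al<1$, write
\[
\partial_t^\al f(t):=\frac1{\Gamma(1-\al)}\int_0^t\frac{f'(\tau)}{(t-\tau)^\al}\,\rd\tau
\]
for the Caputo derivative, and let $\partial_t^1$ be the ordinary derivative. Throughout, $d\in\{1,2,3\}$ and $\Om$ is either $\BR^d$ or a bounded domain in $\BR^d$ of class $C^2$. For $0<\al\le1$ and a real-valued $g\in L^2(\Om)$, let $u_\rho$ solve
\begin{equation}\label{eq-u}
\begin{cases}
(\partial_t^\al-\tri)u(x,t)=\rho(t)g(x), & x\in\Om,\ 0<t<T,\\
u(x,0)=0, & x\in\Om,\\
u(x,t)=0, & x\in\partial\Om,\ 0<t<T,
\end{cases}
\end{equation}
the last line being void if $\Om=\BR^d$. Our subject is the following inverse source problem.

\begin{prob}\label{prob}
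Given $g$ and a point $x_0\in\Om$, recover $\rho$ from $u_\rho(x_0,t)$, $0<t<T$.
\end{prob}

One may think of $g$ as the known shape of a source of contamination and of $\rho$ as its release history. The sensor usually cannot be put inside such a source, so the case of main interest is $x_0\notin\supp g$.

When $g(x_0)\ne0$, Problem \ref{prob} is Lipschitz stable with respect to $\partial_t^\al u_\rho(x_0,\,\cdot\,)$; see Sakamoto and Yamamoto \cite{SY11} and Fujishiro and Kian \cite{FK16}. For arbitrary $x_0$ and $g\ge0$, uniqueness follows from the maximum principle and the Titchmarsh convolution theorem \cite{LRY16,LY22}. Much less is known about stability when $x_0\notin\supp g$. For $\al=1$ and a characteristic function $g$, Cannon and P\'erez Esteva \cite{CP86} obtained a logarithmic estimate with exponent $2$ from data on the whole half-line $t>0$. For data on a finite interval, Saitoh, Tuan and Yamamoto \cite{STY02} introduced the assumption that $\rho$ changes sign at most $N$ times and stated an estimate of H\"older type. Liu and Zhang \cite{LZ17} questioned that proof, and established by a reverse convolution inequality that
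\begin{equation}\label{eq-LZ}
\|\rho\|_{L^1(0,T-\de_*)}\le C\,(\underbrace{\log\cdots\log|\log}_{N+1}D|)^{-2(\frac2\al-1)},\qquad D:=\|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}.
\end{equation}
Here $g\ge0$, $\rho$ is bounded in $C^1[0,T]$, $D$ is small and $\de_*>0$ depends on $D$. In a bounded domain, \eqref{eq-LZ} also requires $\al=1$ and that $\supp g$ lie in the largest ball about $x_0$ contained in $\overline\Om$. We know of no later improvement of \eqref{eq-LZ}. It is the result recorded in the survey \cite{LLY19} and in the recent paper of Li, Liu and Yu \cite{LLY26}. The latter proves sharp H\"older stability for a space-fractional equation when the observation kernel vanishes to finite order at $t=0$. For \eqref{eq-u} with $x_0\notin\supp g$, the kernel vanishes to infinite order.

In this paper we determine the optimal stability of Problem \ref{prob}. A single logarithm suffices, and the assumptions on the signs of $\rho$ and $g$ and on the position of $\supp g$ can all be dropped (Theorem \ref{thm-general}). In view of \cite{CP86}, one expects the rate $|\log D|^{-2/\al}$. We show that this is false in general, even for smooth $g\ge0$, and that the correct rate is $(\log|\log D|/|\log D|)^{2/\al}$. The expected rate does hold unless $g$ is extremely flat at the part of its support closest to $x_0$, and we find the threshold as well as the asymptotic constant (Theorem \ref{thm-thick}). Finally, under the sign conditions of \cite{STY02,LZ17}, we prove H\"older stability with the best exponent (Theorem \ref{thm-holder}).

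Several classical ideas enter the proofs. We divide by the Laplace transform of the observation kernel by averaging logarithms over circles, as in the theory of convolution equations \cite{E60}, and we localize in time with a Gaussian window, as in the FBI transform. The constant comes from the Bohr--Favard inequality. The counterexamples use infinite convolutions and Ehrenpreis' cut-off functions (cf.\ \cite[\S\S1.3--1.4]{H90}). The H\"older estimate is based on a test function with prescribed zeros, a device familiar from Chebyshev systems \cite{KS66} and from dual certificates in sparse deconvolution (e.g., \cite{DDP15}).

Section \ref{sec-pre} collects the preliminaries and states the three theorems. The logarithmic estimates are proved in Section \ref{sec-upper} and their optimality in Section \ref{sec-lower}. Section \ref{sec-holder} treats finitely many sign changes, and Section \ref{sec-concl} contains concluding remarks.

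\section{Preliminaries and Main Results}\label{sec-pre}

We put $\be:=\al/2\in(0,\frac12]$ and use principal branches of powers. Functions of time are extended by zero unless stated otherwise, and $\wh f(s):=\int_\BR\e^{-st}f(t)\,\rd t$. The letters $C,c$ denote positive constants that may depend on $\al,\Om,x_0,g,T$ and on parameters declared to be fixed, but never on $\rho$.

Let $A:=-\tri$ with domain $H^2(\Om)\cap H_0^1(\Om)$ and spectral resolution $\{P_\xi\}_{\xi\ge0}$. With the Mittag-Leffler function $E_{\al,\al}$, set $e_\xi(t):=t^{\al-1}E_{\al,\al}(-\xi t^\al)$. It is well known that $e_\xi\ge0$ and $\wh{e_\xi}(s)=(s^\al+\xi)^{-1}$. As usual (see \cite{SY11}), the solution to \eqref{eq-u} is $u_\rho(\,\cdot\,,t)=\int(e_\xi*\rho)(t)\,\rd P_\xi g$. The spatial component enters our analysis through the holomorphic function
\[
H(z):=\big((z^2+A)^{-1}g\big)(x_0),\qquad\re z>0.
\]

\begin{lem}\label{lem-kernel}
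There is a real-valued function $k$ on $(0,\infty)$ such that $u_\rho(x_0,\,\cdot\,)=k*\rho$ for bounded $\rho$, and
\begin{equation}\label{eq-k}
\int_0^\infty\e^{-t}|k(t)|\,\rd t\le C\|g\|_{L^2(\Om)},\qquad K(s):=\wh k(s)=H(s^\be)\quad(\re s\ge1),
\end{equation}
with $C$ independent of $g$. Moreover, $|H(z)|\le C|z|$ for $\re z\ge1$. If $g\ge0$ and $g\not\equiv0$, then $k\ge0$ and $H>0$ on $(0,\infty)$.
\end{lem}

\begin{proof}
As $d\le3$, the Sobolev embedding provides $\psi_0\in L^2(\Om)$ with $f(x_0)=((1+A)f,\psi_0)$ for $f$ in the domain of $A$. The measure $\rd\nu(\xi):=\rd(P_\xi g,\psi_0)$ has total variation at most $\|\psi_0\|_{L^2}\|g\|_{L^2}$. Put $k:=\int(1+\xi)e_\xi\,\rd\nu(\xi)$. Since $\int_0^\infty\e^{-t}(1+\xi)e_\xi(t)\,\rd t=1$, Fubini's theorem gives the convolution formula and \eqref{eq-k}. For $\re z\ge1$ we have $|z^2+\xi|=|z+\ri\sqrt\xi|\,|z-\ri\sqrt\xi|\ge|z|$. Hence $(1+\xi)/|z^2+\xi|\le3|z|$, which bounds $H$.

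Let $g\ge0$, $g\not\equiv0$. By the positivity of the Green function, $\la\mapsto H(\sqrt\la)$ is positive and completely monotone. So is its composition with the Bernstein function $s^\al$, and Bernstein's theorem gives $k\ge0$ (see \cite{SSV12}).
\end{proof}

If $H\equiv0$, the data vanish for every $\rho$. Thus $H\not\equiv0$ is necessary for uniqueness, and it is the only assumption in our first theorem. Besides elementary potential theory \cite{R95}, we shall use the following known facts.

\begin{lem}\label{lem-known}
{\rm(a) (Ahlfors and Heins \cite{AH49}; see \cite[Chapters 6--7]{B54})} Let $f\not\equiv0$ be bounded and holomorphic in $\re z>0$. Then there is $r\in[0,\infty)$ such that $|f(z)|\le\e^{-r\re z}\sup|f|$, and $x^{-1}\log|f(x)|\to-r$ as $x\to+\infty$ outside a set of finite logarithmic measure.

{\rm(b) (Bohr--Favard kernel; see \cite{V85})} There is $J\in L^1(\BR)\cap L^\infty(\BR)$ with $\|J\|_{L^1(\BR)}=\pi/2$ and $\wh J(\ri\om)=1/(\ri\om)$ for real $|\om|\ge1$.

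{\rm(c) (Titchmarsh--Lions; see \cite[\S4.3]{H90})} If $f_1,f_2$ are nonzero distributions on $\BR$ with supports bounded below, then $\inf\supp(f_1*f_2)=\inf\supp f_1+\inf\supp f_2$.
\end{lem}

In (b), $2J$ is the error of the best $L^1$ approximation to $\sgn t$ by entire functions of exponential type $1$.

With the norm $\|\rho\|_{C^1[0,T]}:=\max(\|\rho\|_{C[0,T]},\|\rho'\|_{C[0,T]})$, we define for $L>0$ and $0\le\de<T$
\begin{gather*}
\cA(L):=\left\{\rho\in C^1[0,T];\ \|\rho\|_{C^1[0,T]}\le1,\ \|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}\le\e^{-L}\right\},\\
S_\de(L):=\sup_{\rho\in\cA(L)}\|\rho\|_{C[0,T-\de]}.
\end{gather*}
Thus $S_\de$ is the exact modulus of conditional stability of Problem \ref{prob}. Our first result is as follows.

\begin{thm}\label{thm-general}
Fix $0<\al\le1$, $T>0$ and $x_0\in\Om$.

{\rm(a)} If $H\not\equiv0$ and $0<\de<T$, then $S_\de(L)=o\big((L^{-1}\log L)^{2/\al}\big)$ as $L\to\infty$.

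{\rm(b)} If $H\not\equiv0$, then $S_0(L)=o(L^{\al/2-1})$ as $L\to\infty$.

{\rm(c)} For every positive function $\eta$ with $\eta(L)\to0$ as $L\to\infty$, there is $g\in C_0^\infty(\Om\setminus\{x_0\})$, $g\ge0$, $g\not\equiv0$, such that
\[
\limsup_{L\to\infty}\frac{S_\de(L)}{\eta(L)(L^{-1}\log L)^{2/\al}}=\infty\quad(0<\de<T),\qquad\limsup_{L\to\infty}\frac{S_0(L)}{\eta(L)L^{\al/2-1}}=\infty.
\]
\end{thm}

In particular, if $\|\rho\|_{C^1[0,T]}\le M$ and $0<D\le\e^{-2}M$ with $D$ as in \eqref{eq-LZ}, then
\[
\|\rho\|_{C[0,T-\de]}\le CM\left(\frac{\log\log(M/D)}{\log(M/D)}\right)^{\frac2\al},\qquad\|\rho\|_{C[0,T]}\le\frac{CM}{(\log(M/D))^{1-\al/2}}.
\]
The second estimate needs no extra observation time and is already stronger than \eqref{eq-LZ} for every $N\ge1$. Both apply to the difference of any two temporal components bounded in $C^1$, whose number of sign changes cannot be controlled a priori.

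To describe when the factor $\log L$ is absent, let $d_\Om$ be the geodesic distance in $\Om$. For $g\ge0$, $g\not\equiv0$ and $\tau>0$, set
\begin{gather*}
r_0:=\operatorname{ess\,inf}\{d_\Om(x,x_0);\ g(x)>0\},\\
V(\tau):=\int_{d_\Om(x,x_0)<r_0+\tau}g(x)\,\rd x,\qquad\vartheta(\tau):=\tau\log(1+|\log V(\tau)|).
\end{gather*}
Note that $r_0>0$ if and only if $x_0\notin\supp g$.

\begin{thm}\label{thm-thick}
Let $0<\de<T$. In {\rm(a)} and {\rm(b)}, assume $g\ge0$, $g\not\equiv0$ and $x_0\notin\supp g$.

{\rm(a)} We have $\displaystyle\liminf_{L\to\infty}L^{2/\al}S_\de(L)\ge\frac\pi2\Big(r_0\cos\frac{\pi\al}4\Big)^{2/\al}$.

{\rm(b)} If $\vartheta(\tau)$ stays bounded as $\tau\downarrow0$, then $S_\de(L)=O(L^{-2/\al})$. If $\vartheta(\tau)\to0$, then
\begin{equation}\label{eq-limit}
\lim_{L\to\infty}L^{2/\al}S_\de(L)=\frac\pi2\Big(r_0\cos\frac{\pi\al}4\Big)^{2/\al}.
\end{equation}

{\rm(c)} For every positive function $\Psi$ with $\Psi(\tau)\to\infty$ as $\tau\downarrow0$, there is $g\in C_0^\infty(\Om\setminus\{x_0\})$, $g\ge0$, $g\not\equiv0$, such that $\vartheta(\tau)\le\Psi(\tau)$ for small $\tau$ and $\limsup_{L\to\infty}L^{2/\al}S_\de(L)=\infty$.
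\end{thm}

Boundedness of $\vartheta$ means that $V(\tau)\ge\exp(-\e^{C/\tau})$ for small $\tau$. The limit \eqref{eq-limit} holds as soon as $V(\tau)\ge\exp(-\tau^{-p})$ for some $p>0$ and small $\tau$. This covers characteristic functions of Lipschitz domains compactly contained in $\Om$, the usual bump functions, and the source used in the experiments of \cite{LZ17}. The limit is independent of $T$ and $\de$, and it depends on $g$ and $\Om$ only through $r_0$.

Finally, we return to the admissible set of \cite{LZ17}. For $M>0$ and $N=0,1,\ldots$, let $\cU_N$ consist of all $\rho$ with $\|\rho\|_{C^1[0,T]}\le M$ that change sign at most $N$ times. The latter means that $\rho(t)\prod_{j=1}^{N'}(t-t_j)$ is non-negative or non-positive on $[0,T]$ for some $N'\le N$ and $0<t_1<\cdots<t_{N'}<T$.

\begin{thm}\label{thm-holder}
Let $g\ge0$, $g\not\equiv0$, and fix $0<\de<T$, $N\ge0$ and $1\le p\le\infty$.

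{\rm(a)} With $\theta:=(1+\frac1p)/(N+2)$, we have
\begin{equation}\label{eq-holder}
\|\rho\|_{L^p(0,T-\de)}\le CM^{1-\theta}\|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}^\theta,\qquad\forall\,\rho\in\cU_N.
\end{equation}

{\rm(b)} If $x_0\notin\supp g$, then \eqref{eq-holder} fails for every larger $\theta$. With $\de=0$, it fails for every $\theta>0$.
\end{thm}

For $p=1$ the exponent is $2/(N+2)$, and $N=0$ gives back the Lipschitz estimate of \cite[Theorem 2.5(a)]{LZ17}. So, for a fixed extra interval of observation, the stability is indeed of H\"older type, as stated in \cite{STY02} for $\al=1$.

\section{Proofs of Theorems \ref{thm-general}(a), (b) and \ref{thm-thick}(b)}\label{sec-upper}

In this section $H\not\equiv0$. Applying Lemma \ref{lem-known}(a) to $H(z)/z$ in $\re z>1$, we find $r\ge0$ and $C_0\ge1$ such that
\begin{equation}\label{eq-W}
W(z):=\log(C_0|z|)-r\re z-\log|H(z)|\ge0,\qquad\re z\ge1,
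\end{equation}
and $W(z)/z\to0$ as $z\to+\infty$ outside a set of finite logarithmic measure. Such a set contains no interval $[R,2R]$ with large $R$. Since the zeros of $H$ are isolated, the non-decreasing function
\[
m(R):=\sup_{1\le R'\le R}\ \min_{R'\le z\le2R'}W(z)
\]
is finite, and $m(R)=o(R)$ as $R\to\infty$. We also put $\ka:=r\cos(\pi\be/2)$. For $\re s>0$,
\begin{equation}\label{eq-power}
\ka|s|^\be\le r\re s^\be\le\ka|\im s|^\be+r(\re s)^\be,
\end{equation}
where the second inequality follows by integrating $\be\ze^{\be-1}$ from $\ri\im s$ to $s$.

The function $K$ may have many zeros, so we bound it from below only on average.

\begin{lem}\label{lem-mean}
If $\si:=\re s$ is sufficiently large, then the mean of $w(\ze):=W(\ze^\be)$ over the circle $|\ze-s|=\si/2$ is at most $C\,m(|s|^\be)\log(2|s|/\si)$.
\end{lem}

\begin{proof}
Let $U:=\{\ze;\ |\ze|>\frac14,\ |\arg\ze|<\frac{3\pi}4\}$. For large $|s|$ we have $\re\ze^\be>1$ on $|s|U$, so $w$ is non-negative and superharmonic there. This region contains the disc $|\ze-s|\le\frac23|s|$. The mean $I(\varrho)$ of $w$ over $|\ze-s|=\varrho$ is therefore non-negative, non-increasing and concave in $\log\varrho$ for $\varrho\le\frac23|s|$. Concavity at the radii $\frac\si2\le\frac{|s|}2<\frac23|s|$ gives
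\[
I(\si/2)\le\left(1+\frac{\log(|s|/\si)}{\log(4/3)}\right)I(|s|/2).
\]
Let $E\subset U$ be the union of $[1,2^{1/\be}]$ and the closed discs of radius $\frac12$ centered at $\e^{\ri\phi}$, $|\phi|\le\frac\pi2$. By the mean value inequality along chains of discs, $\int_Ev\le C\min_Ev$ for every non-negative superharmonic $v$ in $U$. We take $v=w(|s|\,\cdot\,)$. As $I(|s|/2)$ does not exceed the mean of $w$ over the disc $|\ze-s|\le|s|/2$, we obtain $I(|s|/2)\le C\,m(|s|^\be)$.
\end{proof}

For the rest of the section, fix $\ga>0$ with $\ka\ga^\be<1$. For large $L$ and $\rho\in\cA(L)$, set
\[
\si:=\frac{1-\ka\ga^\be}{2T}L,\qquad\Phi(s):=\e^{Ts}\wh\rho(s).
\]
All estimates below are uniform in $\rho\in\cA(L)$. Since $|\wh\rho(s)|\le1$ for $\re s\ge1$, we have the trivial bound $|\Phi|\le\e^L$ on $\re s=\si$. The next lemma is the key step.

\begin{lem}\label{lem-key}
For large $L$ and $s=\si+\ri\xi$ with $|\xi|\le\ga L^{1/\be}$, we have
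\[
\log|\Phi(s)|\le C\log L+C\,m(|s|^\be)\log(2|s|/\si).
\]
\end{lem}

\begin{proof}
Let $y:=k*\rho$ on $(0,\infty)$, and split its transform into the observed and unobserved parts:
\[
K\Phi=\e^{Ts}Y+Z,\qquad Y(s):=\int_0^T\e^{-st}y(t)\,\rd t,\quad Z(s):=\int_T^\infty\e^{-s(t-T)}y(t)\,\rd t.
\]
In $\re s\ge1$, we have $|Y|\le\e^{-L}$, and $Z$ is bounded, continuous, and holomorphic in the interior. Let $\ze$ lie on the circle $|\ze-s|=\si/2$. By \eqref{eq-power},
\[
T\re\ze+r\re\ze^\be\le\tfrac34(1-\ka\ga^\be)L+\ka\ga^\be L+CL^\be\le L,
\]
and hence $|\e^{T\ze}Y(\ze)|\le\e^{-r\re\ze^\be}$.

We claim that $Z$ obeys almost the same bound. On the line $\re\la=1$ we have $|Z(\la)|\le\e^T(|K(\la)|+\e^{-L})$. By \eqref{eq-W} and \eqref{eq-power}, it follows that
\[
\log|Z(\la)/\la|\le C-\min(r\re\la^\be,L)\le C-r\re\la^\be+(\ka|\im\la|^\be-L)_+.
\]
In $\re\la>1$, the left-hand side is subharmonic and bounded above, so it is majorized by the Poisson integral of its boundary values. The harmonic function $\re\la^\be=O(|\la|^\be)$ equals its own Poisson integral. The last term is zero if $\ka=0$. If $\ka>0$, it vanishes for $|\im\la|\le\La_*:=(L/\ka)^{1/\be}$, whereas $|\im\ze|\le(1-c)\La_*$. Its Poisson integral at $\ze$ is thus at most
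\[
C\si\int_{\La_*}^\infty x^{\be-2}\,\rd x\le CL^{2-1/\be}\le C.
\]
Consequently $|Z(\ze)|\le C|\ze|\e^{-r\re\ze^\be}$.

Dividing by $K(\ze)$ and using \eqref{eq-W}, we obtain $\log|\Phi(\ze)|\le C\log L+W(\ze^\be)$ on the circle. Since $\log|\Phi|$ is subharmonic, Lemma \ref{lem-mean} finishes the proof.
\end{proof}

To return to the time variable, let $0<\de<T$ and $0<t\le T-\de$, and define
\[
a:=\si/\de,\qquad f(\tau):=\rho(\tau)\e^{-a(\tau-t)^2/2}.
\]
For real $\om$ and $\ze=\si+\ri(\xi-\om)$, we have $\e^{-a(\tau-t)^2/2}=(2\pi a)^{-1/2}\int_\BR\e^{-\ze(\tau-t)+\ze^2/(2a)}\,\rd\xi$. We insert this into $\wh f(\ri\om)$ and note that $\si(t-T)+\si^2/(2a)\le-\si\de/2$. This yields
\begin{equation}\label{eq-gauss}
|\wh f(\ri\om)|\le\frac{\e^{-\si\de/2}}{\sqrt{2\pi a}}\int_\BR|\Phi(\si+\ri\xi)|\,\e^{-(\xi-\om)^2/(2a)}\,\rd\xi.
\end{equation}

\begin{lem}\label{lem-interior}
Fix $0<\de<T$. There is $c_*>0$ with the following property. If $\La=\La(L)$ satisfies
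\[
L^{3/2}\le\La\le\ga L^{1/\be},\qquad m(2\La^\be)\log L\le c_*L
\]
for all large $L$, then $\limsup_{L\to\infty}\La S_\de(L)\le\pi/2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-key}, we can choose $c_*$ so that, for large $L$,
\begin{equation}\label{eq-segment}
|\Phi(\si+\ri\xi)|\le\e^{\si\de/4},\qquad|\xi|\le\La.
\end{equation}

First we estimate $\rho(0)$. On the segment in \eqref{eq-segment} we have $|\wh\rho|\le\e^{-T\si/2}$, and $|\wh\rho|\le1$ in $\re s\ge\si$. At $x:=\si+\La\sqrt L$, the harmonic measure of the segment in this half-plane is $\frac2\pi\arctan L^{-1/2}$. The two-constants theorem gives $|\wh\rho(x)|\le\e^{-c\sqrt L}$. Integrating by parts in $\wh\rho(x)$, we get
\begin{equation}\label{eq-zero}
|\rho(0)|\le x|\wh\rho(x)|+x^{-1}+\e^{-Tx}=o(\La^{-1}).
\end{equation}

Next put $\La':=\La-L^{5/4}\sim\La$ and let $|\om|\le\La'$. In \eqref{eq-gauss}, we use \eqref{eq-segment} for $|\xi|\le\La$ and the trivial bound elsewhere. Since $a=O(L)$,
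\[
|\wh f(\ri\om)|\le\e^{-\si\de/2}\left(\e^{\si\de/4}+2\e^{L-L^{5/2}/(2a)}\right)\le2\e^{-\si\de/4}.
\]
The distributional derivative $\rd f$ consists of the density $f'$ on $(0,T)$ and point masses at $0$ and $T$, of sizes at most $|\rho(0)|$ and $\e^{-\si\de/2}$. By Lemma \ref{lem-known}(b), the Fourier transform of $f-J(\La'\,\cdot\,)*\rd f$ vanishes for $|\om|\ge\La'$ and is bounded by $(1+\frac\pi2)|\wh f(\ri\om)|$ elsewhere. Fourier inversion, together with the continuity of $f$ and $J(\La'\,\cdot\,)*f'$ near $t$, gives
\[
|\rho(t)|\le\int_0^T|J(\La'(t-\tau))|\,|f'(\tau)|\,\rd\tau+C|\rho(0)|+C\La\e^{-\si\de/4}.
\]
From $|\rho(\tau)|\le|\rho(t)|+|\tau-t|$ we deduce
\[
|f'(\tau)|\le h(\sqrt a\,(\tau-t))+\sqrt a\,|\rho(t)|,\qquad h(y):=(1+y^2)\e^{-y^2/2}.
\]
With \eqref{eq-zero}, we arrive at
\[
\left(1-\frac{\pi\sqrt a}{2\La'}\right)|\rho(t)|\le\frac1{\La'}\int_\BR|J(y)|\,h\!\left(\frac{\sqrt a}{\La'}y\right)\rd y+o(\La^{-1})
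\]
uniformly in $t$. As $\sqrt a/\La'\to0$, the integral tends to $\pi/2$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-general}${\rm(a), (b)}]
(a) Take $\La=b(L/\log L)^{1/\be}$ with any fixed $b>0$. Since $m(R)=o(R)$, we have $m(2\La^\be)\log L=o(L)$. Lemma \ref{lem-interior} gives $\limsup(L/\log L)^{1/\be}S_\de(L)\le\pi/(2b)$, and we let $b\to\infty$.

(b) Fix $\ve>0$ and apply \eqref{eq-gauss} with $\om=0$ and $\de:=\ve L^{\be-1}$. Then $\si\de$ and $a$ are fixed multiples of $L^\be$ and $L^{2-\be}$, respectively. We claim that for large $L$,
\[
\log|\Phi(\si+\ri\xi)|\le\frac{\si\de}4\left(1+\frac{\xi^2}{\si^2}\right)=\frac{\si\de}4+\frac{\xi^2}{4a},\qquad\xi\in\BR.
\]
For $|\xi|\le\ga L^{1/\be}$, this follows from Lemma \ref{lem-key}, because $m(|s|^\be)=o(|s|^\be)$ and $|s|^\be\log(2|s|/\si)\le C\si^\be|s|^2/\si^2$. For larger $|\xi|$, we have $\xi^2/(4a)\ge cL^2\ge L$, and the trivial bound suffices.

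Hence $|\wh f(0)|\le\sqrt2\,\e^{-\si\de/4}$. Since $|\rho'|\le1$,
\[
|\rho(t)|\int_0^T\e^{-a(\tau-t)^2/2}\,\rd\tau\le|\wh f(0)|+\frac2a.
\]
The integral is at least $c\,a^{-1/2}$, and $a^{-1/2}=\de/\sqrt{\si\de}=o(\de)$. Therefore $|\rho|\le\de$ on $[0,T-\de]$ for large $L$, and $|\rho|\le2\de=2\ve L^{\be-1}$ on $[0,T]$. As $\ve$ is arbitrary, (b) follows.
\end{proof}

For non-negative $g$, we can identify $r$ and estimate $W$ geometrically. The identity $r=r_0$ is an asymptotic formula of Varadhan's type; we need it with a remainder.

\begin{lem}\label{lem-geo}
Let $g\ge0$, $g\not\equiv0$ and $r_0>0$. Then $r=r_0$, and there is $z_*>0$ such that
\[
W(z)\le\tau z+C\sqrt z+C|\log V(\tau)|,\qquad z\ge z_*,\ 0<\tau<1.
\]
\end{lem}

\begin{proof}
For an upper bound on $H$ we use Agmon's method \cite{A82}. Let $z\ge1$, $v:=(z^2+A)^{-1}g$ and $\phi:=(z-1)(r_0-d_\Om(\,\cdot\,,x_0))_+$. Then $|\nabla\phi|\le z-1$, and $\phi=0$ almost everywhere on $\{g>0\}$. Testing the equation for $v$ with $\e^{2\phi}v$ gives
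\[
(z^2-(z-1)^2)\|\e^\phi v\|_{L^2}^2\le(g,v)\le\|g\|_{L^2}^2.
\]
As $v^2$ is subharmonic near $x_0$, it follows that $H(z)=v(x_0)\le C_\ve\e^{-(r_0-\ve)z}$ for every small $\ve>0$. Thus $r\ge r_0$.

For a lower bound, let $v>0$ solve $\tri v=z^2v$ near the closed ball of radius $h$ about a point $x$. We need the gradient estimate of Cheng--Yau type
\begin{equation}\label{eq-grad}
|\nabla\log v(x)|\le z+d/h.
\end{equation}
To check it, recall that the mean of any solution over a sphere of radius $\varrho$ is $\Theta(\varrho)$ times its value at the center, where $\Theta(\varrho)$ is the mean of $\e^{z\varrho y_1}$ over $|y|=1$. We apply this to $\nabla v$ and $v$ and use the divergence theorem to get
\[
|\nabla v(x)|\int_0^h\Theta(\varrho)\varrho^{d-1}\,\rd\varrho\le v(x)\Theta(h)h^{d-1}.
\]
Now \eqref{eq-grad} follows from $\Theta(\varrho)\ge\e^{-z(h-\varrho)}\Theta(h)$ and $\int_0^h\varrho^{d-1}\e^{z\varrho}\,\rd\varrho\ge h^d\e^{zh}/(d+zh)$.

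Let $z$ be large and let $G_z$ be the Green function of $z^2+A$ with pole $x_0$, so that $H(z)=\int_\Om G_zg\,\rd x$. It satisfies \eqref{eq-grad} with $h=h(x):=\dist(x,\partial\Om\cup\{x_0\})$. By comparison with the ball of radius $2/z$ about $x_0$ and scaling, $G_z\ge c\,z^{d-2}$ on $|x-x_0|=1/z$.

Fix a closed ball $B_0\subset\Om$ about $x_0$ of radius less than $r_0$. Given $y$ with $r_0\le d_\Om(y,x_0)<r_0+\tau$, take a path from $x_0$ to $y$ of length less than $r_0+\tau$, and modify it as follows. Move every point within $z^{-1/2}$ of $\partial\Om$ along the inner normal to depth $z^{-1/2}$. Since $\partial\Om$ is $C^2$, this multiplies the length by at most $1+Cz^{-1/2}$. If $y$ was moved, append the normal segment leading back to $y$. Finally, replace the part before the last exit from $B_0$ by a radial segment starting on $|x-x_0|=1/z$. The new path has length at most $r_0+\tau+Cz^{-1/2}$, and the integral of $1/h$ along it is at most $C\sqrt z+C\log_+(1/\dist(y,\partial\Om))$. Integration of \eqref{eq-grad} gives
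\[
\log G_z(y)\ge-(r_0+\tau)z-C\sqrt z-C\log_+(1/\dist(y,\partial\Om)).
\]
For $\Om=\BR^d$, the steps and terms involving $\partial\Om$ are absent. For bounded $\Om$, the Cauchy--Schwarz inequality shows that the integral of $g$ over the boundary layer of width $cV(\tau)^2$ is at most $V(\tau)/2$, and we discard this layer. In both cases,
\[
\log H(z)\ge-(r_0+\tau)z-C\sqrt z-C|\log V(\tau)|.
\]
Letting $z\to\infty$ and then $\tau\downarrow0$ gives $r\le r_0$. The bound for $W$ follows from \eqref{eq-W}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-thick}${\rm(b)}]
Suppose that $\vartheta(\tau)\le\ell$ for small $\tau$, where $\ell>0$. For $\tau=2\ell/\log z$ we have $|\log V(\tau)|\le\e^{\ell/\tau}=\sqrt z$, so Lemma \ref{lem-geo} gives $W(z)\le2\ell z/\log z+C\sqrt z$. Hence $m(R)\le5\ell R/\log R$ for large $R$. Lemma \ref{lem-interior} then applies to $\La=bL^{1/\be}$ with a small $b>0$, which proves $S_\de(L)=O(L^{-1/\be})$.

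If $\vartheta(\tau)\to0$, then $m(R)=o(R/\log R)$ and we may take $\La=\ga L^{1/\be}$. Letting $\ga\uparrow\ka^{-1/\be}$, we obtain $\limsup L^{1/\be}S_\de(L)\le\frac\pi2\ka^{1/\be}$ with $\ka=r_0\cos(\pi\al/4)$. The matching lower bound is part (a), proved in the next section.
\end{proof}

\section{Proofs of Theorems \ref{thm-general}(c) and \ref{thm-thick}(a), (c)}\label{sec-lower}

Fix $0<\de<T$. There are functions $\chi_n\in C_0^\infty(0,T-\de)$, $n\ge1$, equal to $1$ on a common interval, such that
\[
0\le\chi_n\le1,\qquad|\chi_n'|\le C,\qquad|\chi_n^{(n)}|\le(Cn)^n.
\]
They are obtained by convolving a fixed smooth cut-off with $n$ normalized characteristic functions of intervals of length $c/n$. Plancherel's theorem on the line $\re s=1$ gives the following implication for $\om\in\BR$, $\epsilon\ge0$ and $\Xi>0$:
\begin{equation}\label{eq-packet}
\begin{gathered}
\text{if}\quad|K(s)|\le C\epsilon+C\left(\frac{|s-\ri\om|}\Xi\right)^n\quad\text{on }\re s=1,\\
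\text{then}\quad\|k*(\chi_n\e^{\ri\om t})\|_{L^1(0,T)}\le C\epsilon+C\left(\frac{Cn}\Xi\right)^n.
\end{gathered}
\end{equation}
Indeed, $(s-\ri\om)^n\wh{\chi_n}(s-\ri\om)$ is the transform of $\chi_n^{(n)}\e^{\ri\om t}$.

\begin{proof}[Proof of Theorem $\ref{thm-thick}${\rm(a)}]
By Lemma \ref{lem-geo}, $\ka=r_0\cos(\pi\al/4)>0$. By \eqref{eq-W} and \eqref{eq-power},
\begin{equation}\label{eq-decay}
|K(s)|\le C_0|s|\e^{-\ka|s|^\be},\qquad\re s=1.
\end{equation}
Fix $b>\ka^{-1/\be}$ and a small $\ve>0$ with $(1-\ve)b>\ka^{-1/\be}$. A multiple of a Fej\'er mean of the triangular wave gives a real trigonometric polynomial $q$ with mean zero, $|q'|\le1-\ve$ and $\max q\ge\frac\pi2-2\ve$. Set
\[
\La:=bL^{1/\be},\qquad n:=\lceil L\rceil,\qquad\rho(t):=\La^{-1}\chi_n(t)q(\La t).
\]
For large $L$, we have $\|\rho\|_{C^1[0,T]}\le1$ and $\|\rho\|_{C[0,T-\de]}\ge(\frac\pi2-2\ve)/\La$.

Let $\re s=1$. If $|s|\ge(1-\ve)\La$, then $|K(s)|\le\e^{-L}$ by \eqref{eq-decay}. Otherwise $|K(s)|\le C$ and $|s-\ri j\La|\ge\ve\La$ for every integer $j\ne0$. So \eqref{eq-packet} applies to each frequency of $q(\La t)$ with $\epsilon=\e^{-L}$ and $\Xi=\ve\La$. As $n/\La\to0$, we get $\|k*\rho\|_{L^1(0,T)}\le C\e^{-L}/\La$, and thus $\rho\in\cA(L)$ for large $L$. It remains to let $L\to\infty$, $\ve\downarrow0$ and $b\downarrow\ka^{-1/\be}$.
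\end{proof}

The counterexamples are non-negative functions $g$ for which $K$ has zeros of very high multiplicity. We prescribe the zeros by means of the polynomial
\[
Q(\la):=\left(1-2\la\cos\frac{\pi\al}2+\la^2\right)\left(1-2\la\cos\frac{\pi\al}4+\la^2\right).
\]
Observe that $Q(s^\al)=0$ at $s=\pm\ri$ and $s=\e^{\pm\ri\pi/4}$, and that $Q(\la)\ge c(1+\la)^4$ for $\la\ge0$.

\begin{lem}\label{lem-block}
Let $\psi(y):=-1/(1-|y|^2)$ and let $\vp(x):=c_R\exp(R\psi(x/R))$ for $|x|<R$, extended by zero and normalized by $\int\vp=1$. If $R\ge1$ is large enough, then $\mu:=Q(\tri)\vp$ satisfies $\mu\ge c\vp$ and $\int\mu=1$.
\end{lem}

\begin{proof}
Derivatives of $\psi$ of order $j$ are $O(|\psi|^{j+1})$, and each derivative of $R\psi(x/R)$ of order at least two carries a factor $R^{-1}$. Hence, with $y=x/R$,
\[
\frac{Q(\tri)\vp(x)}{\vp(x)}=Q(|\nabla\psi(y)|^2)+O(R^{-1}|\psi(y)|^{16}).
\]
Since $1+|\nabla\psi|^2\ge c|\psi|^4$, the first term is at least $c|\psi|^{16}\ge c$, and it dominates for large $R$. Finally, $\int\mu=Q(0)\int\vp=1$.
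\end{proof}

Fix such an $R$, a unit vector $\mathbf v$, and $\varrho\in(0,1)$ such that the closed ball of radius $5\varrho$ about $x_0$ lies in $\Om$. Let $m_0=1$ and let $m_1,m_2,\ldots$ be positive integers tending to infinity, to be chosen later. Put
\[
z_n:=2^nRm_n/\varrho,\qquad\om_n:=z_n^{1/\be},\qquad\text{so that}\quad m_n\le z_n\le\sqrt{\om_n}.
\]
With independent random vectors $X_{n,j}$ of density $\mu$, we define $g$ as the density of
\begin{equation}\label{eq-g}
x_0-3\varrho\mathbf v+\sum_{n=0}^\infty\sum_{j=1}^{m_n}\frac{X_{n,j}}{z_n}.
\end{equation}
The $n$-th inner sum has length at most $2^{-n}\varrho$, and the term with $n=0$ has a smooth density. So $g$ is a smooth probability density supported in the closed ball of radius $2\varrho$ about $x_0-3\varrho\mathbf v$. In particular, $g\in C_0^\infty(\Om\setminus\{x_0\})$.

\begin{lem}\label{lem-example}
For this $g$ and all large $n$, the following estimates hold with constants independent of $n$.

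{\rm(a)} $S_\de(L_n)\ge1/(2\om_n)$, where $L_n:=\frac12m_n\log z_n$.

{\rm(b)} $S_0(L_n')\ge m_n/(2\om_n)$, where $L_n':=T\om_n/4$.

{\rm(c)} $r_0=\varrho$ and $V(2^{2-n}\varrho)\ge\exp(-C2^n(m_0+\cdots+m_n))$.
\end{lem}

\begin{proof}
For $n\ge1$, let $g_n$ be the density of \eqref{eq-g} when $X_{n,1},\ldots,X_{n,m_n}$ have density $\vp$ instead of $\mu$. Then $g=Q(z_n^{-2}\tri)^{m_n}g_n$ and $g_n\in C_0^\infty(\Om\setminus\{x_0\})$. Also $\|g_n\|_{L^2}\le C$, owing to the term with index $0$. For any $f\in C_0^\infty(\Om\setminus\{x_0\})$,
\[
\big((z^2+A)^{-1}\tri f\big)(x_0)=z^2\big((z^2+A)^{-1}f\big)(x_0).
\]
Applying Lemma \ref{lem-kernel} to $g_n$, we therefore obtain
\begin{equation}\label{eq-factor}
K(s)=Q\big((s/\om_n)^\al\big)^{m_n}K_n(s),\qquad|K_n(s)|\le C\quad(\re s\ge1).
\end{equation}

(a) On $\re s=1$ we have $|K(s)|\le C(C|s-\ri\om_n|/\om_n)^{m_n}$. This follows from \eqref{eq-factor} if $|s-\ri\om_n|\le\om_n/2$, and from $|K|\le C$ otherwise. Let $\rho(t):=\chi_{m_n}(t)\cos(\om_nt)/(2\om_n)$. By \eqref{eq-packet},
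\[
\|k*\rho\|_{L^1(0,T)}\le C(Cm_n/\om_n)^{m_n}\le C(C/z_n)^{m_n}\le\e^{-L_n}
\]
for large $n$. Thus $\rho\in\cA(L_n)$, and its maximum is $1/(2\om_n)$.

(b) We use the zeros $\om_n\e^{\pm\ri\pi/4}$ of $K$. Let $j:=\lfloor m_n/2\rfloor$, and define a real-valued function $q_1$ on $(0,\infty)$ by
\[
\wh{q_1}(s)=\frac{1-\Pi(s)^j}s,\qquad\Pi(s):=\frac{s^2-\sqrt2\,s+1}{s^2+\sqrt2\,s+1}.
\]
Then $\wh{q_1}(0)=2\sqrt2\,j$. On the imaginary axis, $|\Pi|=1$ and $|1-\Pi(s)|\le2\sqrt2\,|s|$. Hence $|\wh{q_1}(\ri\om)|\le\min(2\sqrt2\,j,2/|\om|)$, and Plancherel's theorem gives $\|q_1\|_{L^2}^2\le4j$. So $q_2:=q_1*q_1$ satisfies $|q_2|\le4j$ and $\int_0^\infty q_2=8j^2$. The only poles of $\wh{q_2}$ are $-\e^{\pm\ri\pi/4}$, of order $2j\le m_n$. Laplace inversion on $\re s=-\frac12$ shows that $|q_2(\tau)|\le C^j\e^{-\tau/2}$. Consequently, $q(\tau):=\frac1{4j}\int_\tau^\infty q_2$ satisfies
\[
q(0)=2j,\qquad|q'|\le1,\qquad|q(\tau)|\le C^j\e^{-\tau/2}.
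\]
The last two bounds also imply $|q|\le Cj$.

Define $\widetilde\rho(t):=q(\om_n(T-t))/\om_n$ for all $t\le T$, and let $\rho$ be its restriction to $[0,T]$. For large $n$ we have $\|\rho\|_{C^1[0,T]}\le1$ and $\rho(T)\ge m_n/(2\om_n)$. The function $\widetilde\rho$ is a linear combination of $t^l\exp(\om_n\e^{\pm\ri\pi/4}t)$ with $l<m_n$. By \eqref{eq-factor}, $\int_0^\infty k(\tau)\widetilde\rho(t-\tau)\,\rd\tau=0$ for $t\le T$. Since $|\widetilde\rho(t)|\le C^j\e^{-T\om_n/2}\e^t$ for $t\le0$, it follows from \eqref{eq-k} that
\[
|u_\rho(x_0,t)|=\left|\int_t^\infty k(\tau)\widetilde\rho(t-\tau)\,\rd\tau\right|\le C^{j+1}\e^{-T\om_n/2},\qquad0<t<T.
\]
As $j\le\sqrt{\om_n}$, we conclude that $\rho\in\cA(L_n')$ for large $n$.

(c) Clearly $r_0\ge\varrho$. Because $\mu\ge c\vp$, each event $|X_{l,j}-R\mathbf v|<2^{-n}R$ has probability at least $\exp(-C2^n)$. If all these events with $l\le n$ occur, then \eqref{eq-g} differs from $x_0-\varrho\mathbf v$ by less than
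\[
2^{-n}\sum_{l\le n}2^{-l}\varrho+2\sum_{l>n}2^{-l}\varrho<2^{2-n}\varrho.
\]
Since $d_\Om(\,\cdot\,,x_0)$ is the Euclidean distance on $\supp g$, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-general}${\rm(c)}]
Choose each $m_n\ge n$ so large that $\eta(L_n)$ and $\eta(L_n')$ are at most $4^{-n/\be}$. This choice does not involve $\de$. Since $m_n=2^{-n}\varrho z_n/R$ and $L_n\le z_n^2$, we have $1/z_n\ge c\,2^{-n}L_n^{-1}\log L_n$. Lemma \ref{lem-example} gives
\[
S_\de(L_n)\ge c\,2^{-n/\be}(L_n^{-1}\log L_n)^{1/\be},\qquad S_0(L_n')\ge c\,2^{-n}(L_n')^{\be-1},
\]
so both upper limits are infinite.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-thick}${\rm(c)}]
For $n\ge1$, put
\[
b_n:=\max\Big\{1,\inf_{0<\tau<2^{3-n}\varrho}\Psi(\tau)^{1/2}\Big\},\qquad m_n:=\lceil\exp(2^nb_n)\rceil.
\]
Then $b_n$ is non-decreasing and tends to infinity. For large $n$ and $2^{2-n}\varrho\le\tau<2^{3-n}\varrho$, Lemma \ref{lem-example}(c) and $V\le1$ give
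\[
\vartheta(\tau)\le2^{3-n}\log(1+C2^n(n+1)m_n)\le Cb_n\le\Psi(\tau).
\]
On the other hand, $L_n/z_n\ge c\,2^{-n}\log m_n\ge c\,b_n$. By Lemma \ref{lem-example}(a), $L_n^{1/\be}S_\de(L_n)\ge\frac12(L_n/z_n)^{1/\be}\to\infty$.
\end{proof}

The functions $\rho$ used above for $\de>0$ oscillate with constant amplitude on a fixed interval, so their $L^1$ and maximum norms are comparable. The rates on $[0,T-\de]$ are therefore optimal in $L^1(0,T-\de)$ as well.

\section{Proof of Theorem \ref{thm-holder}}\label{sec-holder}

The iterated logarithm in \eqref{eq-LZ} arises from passing the sign changes one at a time. We treat all of them at once with a single test function.

By Lemma \ref{lem-kernel}, $k\ge0$. Moreover, $k$ does not vanish almost everywhere on any interval $(0,\ve)$. Otherwise $H(z)=O(\exp(-\ve z^{1/\be}))$ as $z\to+\infty$, contrary to Lemma \ref{lem-known}(a). Let $k_1$ be the convolution of $k$ with $\e^{-1/t}$ $(t>0)$. Then $k_1\in C^\infty(\BR)$, $k_1=0$ on $(-\infty,0]$, $k_1>0$ on $(0,\infty)$, and
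\begin{equation}\label{eq-k1}
\|k_1*\rho\|_{L^1(0,T)}\le T\|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}.
\end{equation}
We write $\mathcal K\psi(t):=\int k_1(\tau-t)\psi(\tau)\,\rd\tau$ for the adjoint convolution.

\begin{lem}\label{lem-dual}
Fix $0<T_0<T_3\le T$ and an integer $n\ge0$. For any $0<t_1<\cdots<t_n\le T_0$, put $P(t):=\prod_{j=1}^n(t-t_j)$. There is $\psi\in L^\infty(0,T_3)$, bounded independently of the $t_j$, such that $\phi:=\mathcal K\psi$ satisfies
\[
P\phi\ge0\quad\text{on }[0,T_3],\qquad|\phi|\ge|P|/2\quad\text{on }[0,T_0].
\]
\end{lem}

\begin{proof}
Fix $T_0<T_1<T_2<T_3$, and set
\[
X:=\{f\in C^n[0,T_3];\ f=0\text{ on }[T_2,T_3]\},\qquad X_0:=\mathcal K(L^\infty(0,T_2))\subset X.
\]
We first show that $X_0$ is dense in $X$. By the Hahn--Banach theorem, a continuous functional on $X$ is given by a distribution $\ell$ of order at most $n$ supported in $[0,T_2]$. If it annihilates $X_0$, then $k_1*\ell=0$ on $(-\infty,T_2)$. Lemma \ref{lem-known}(c) gives $\supp\ell\subset\{T_2\}$, so $\ell$ vanishes on $X$.

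The smooth function $\phi_*:=\mathcal K\mathbf 1_{(T_2,T_3)}$ is non-negative, and it is positive on $[0,T_2]$. Choose a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,T_1]$ and $\chi=0$ on $[T_2,T_3]$. For a small $\ve>0$, pick $\phi_{-1},\phi_0,\ldots,\phi_n\in X_0$ with
\[
\|\phi_{-1}+\chi\phi_*\|_{C^n}\le\ve,\qquad\|\phi_j-\chi t^j\|_{C^n}\le\ve\quad(0\le j\le n).
\]
Let $\mathcal S$ be the linear map sending $t^j$ to $\phi_j$ for $0\le j\le n$. None of these choices depends on the nodes $t_j$. We look for $\phi$ in the form
\[
\phi=\phi_*+\phi_{-1}+\mathcal S(P+q),\qquad\deg q<n,
\]
with $\phi(t_1)=\cdots=\phi(t_n)=0$. For $n=0$ we take $q=0$.

Let $\mathcal I$ be Lagrange interpolation at the nodes. By Newton's formula, $\mathcal I$ is bounded on $C^n[0,T_1]$ uniformly in the nodes. The condition on $q$ reads
\[
\mathcal I\mathcal Sq=-\mathcal I(\phi_*+\phi_{-1}+\mathcal SP).
\]
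The right-hand side is $O(\ve)$ because $\mathcal IP=0$, and $\mathcal I\mathcal S=\mathrm{id}+O(\ve)$ on polynomials of degree less than $n$. For small $\ve$ there is thus a solution $q=O(\ve)$, and
\[
\phi=\chi P+(1-\chi)\phi_*+f,\qquad f\in X,\quad\|f\|_{C^n}\le C\ve,
\]
with $C$ independent of $\ve$ and of the nodes.

We now fix $\ve$ small and check the sign. For $t\in[0,T_1]$, the interpolation remainder formula gives $\phi(t)=P(t)\phi^{(n)}(\xi)/n!$ for some $\xi\in[0,T_1]$, and $\phi^{(n)}(\xi)/n!\ge\frac12$. On $[T_1,T_2]$, both $P\ge(T_1-T_0)^n$ and $\phi_*$ have fixed positive lower bounds, so $\phi>0$. On $[T_2,T_3]$, we have $\phi=\phi_*\ge0$ and $P>0$. Finally, $\phi=\mathcal K\psi$, where $\psi$ is a combination of finitely many fixed bounded functions with uniformly bounded coefficients.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm-holder}$]
(a) By linearity we take $M=1$, and we may assume $D:=\|u_\rho(x_0,\,\cdot\,)\|_{L^1(0,T)}\le1$. Divide $(T-\de,T)$ into $N+1$ equal open intervals. One of them, say $(T_0,T_3)$, contains no sign change point of $\rho$. Let $t_1,\ldots,t_n$ be the sign change points in $(0,T_0]$, and apply Lemma \ref{lem-dual}. There are only finitely many possibilities for $(T_0,T_3,n)$, so the bound for $\psi$ is uniform. Since $\phi\rho$ keeps its sign on $[0,T_3]$, \eqref{eq-k1} gives
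\begin{equation}\label{eq-weighted}
\frac12\int_0^{T-\de}|P\rho|\,\rd t\le\left|\int_0^{T_3}\phi\rho\,\rd t\right|=\left|\int_0^{T_3}\psi\,(k_1*\rho)\,\rd t\right|\le CD.
\end{equation}

If $D=0$, we are done. Otherwise put $h:=D^{1/(N+2)}$. As $\rho(t_j)=0$, we have $|\rho(t)|\le|t-t_j|$. Outside the $h$-neighborhoods of the $t_j$, we have $|P|\ge h^N$. Hence
\[
\|\rho\|_{L^1(0,T-\de)}\le Nh^2+Ch^{-N}D\le CD^{\frac2{N+2}}.
\]
Next let $h_1:=\|\rho\|_{C[0,T-\de]}\le1$. Then $|\rho|\ge h_1/2$ on a subinterval of $[0,T-\de]$ of length $ch_1$. On at least half of it, the distance to every $t_j$ is at least $ch_1/(4N+4)$. So \eqref{eq-weighted} gives $h_1^{N+2}\le CD$. This proves \eqref{eq-holder} for $p=1$ and $p=\infty$, and H\"older's inequality gives the other cases.

(b) By \eqref{eq-decay}, the zero extension of $k$ belongs to $C^\infty(\BR)$. Let $f(t):=(1-t^2)_+^{N+2}$. Then $f^{(N)}$ is $(1-t^2)_+^2$ times a polynomial of degree $N$. Fix $t_0\in(0,T-\de)$. For a small fixed $c$ and all small $h$, the function
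\[
\rho_h(t):=c\,h\,f^{(N)}\!\left(\frac{t-t_0}h\right)
\]
belongs to $\cU_N$, and its $L^p(0,T-\de)$ norm is a positive multiple of $h^{1+1/p}$. Moving the $N$ derivatives onto $k$, we find $\|k*\rho_h\|_{L^1(0,T)}\le Ch^{N+2}$. Thus no exponent larger than $(1+\frac1p)/(N+2)$ is possible.

For $\de=0$, take $\rho_h(t):=c(t-T+h)_+^2\in\cU_0$. Its $L^p(0,T)$ norm is a positive multiple of $h^{2+1/p}$. Since $k$ vanishes to infinite order at $0$, the data are $O(h^j)$ for every $j$.
\end{proof}

\section{Conclusions}\label{sec-concl}

Under a $C^1$ bound and with data of size $D=\e^{-L}$, the best stability rates for Problem \ref{prob} valid for all $g$ with $H\not\equiv0$ are $(L^{-1}\log L)^{2/\al}$ away from $T$ and $L^{\al/2-1}$ up to $T$. For non-negative $g$ of ordinary shape with $x_0\notin\supp g$, the modulus away from $T$ is asymptotic to $\frac\pi2(r_0\cos(\pi\al/4)/L)^{2/\al}$. With $g\ge0$ and at most $N$ sign changes of $\rho$, the optimal rate in $L^1(0,T-\de)$ is $D^{2/(N+2)}$.

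The proof of Theorem \ref{thm-general}(a), (b) uses the equation only through the representation and the bounds in Lemma \ref{lem-kernel}. It therefore applies unchanged to any non-negative self-adjoint operator $A$ and any observation functional that is continuous on its domain. This includes smooth variable coefficients, Neumann conditions and weighted spatial averages.

Some questions are not settled here. We have not determined the order of $S_0(L)$ for an individual $g$, such as a characteristic function. The constant in \eqref{eq-holder} comes from a density argument, so its dependence on $N$ and $\de$ is not explicit. Our proof of \eqref{eq-holder} also uses $g\ge0$.

\end{document}
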